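\documentclass[onecolumn]{IEEEtran}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\seq}[1]{\boldsymbol{#1}}
\newcommand{\0}{\mathtt{0}}
\newcommand{\1}{\mathtt{1}}
\newcommand{\clog}[1]{\lceil\log_2 #1\rceil}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Computer-Free Bounds on the Duplication Distance\\ to the Root for Binary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n)$ be the least number of tandem duplications that suffices to generate any binary sequence of length $n$ from a square-free sequence. Alon, Bruck, Farnoud, and Jain proved that $f(n)/n$ converges, that almost all sequences need at least $0.045n$ duplications, and that $f(n)\le 2n/5+15$. Their upper bound rests on a computer search over sequences of length up to $32$. We give a short, self-contained proof of the whole theorem that uses no computer. The upper bound follows from two elementary operations on run lengths and an average over the two symbols. The lower bound follows from encoding a sequence by its root and two sets of integers, and its constant improves from $0.045$ to $1/11$.
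\end{abstract}

\section{Introduction}

A \emph{tandem duplication} is a mutation that copies a segment of a genome and places the copy next to the original. Repeated over time, such mutations build long sequences from short ones, and it is natural to ask how many of them a given sequence requires. We consider this question for the alphabet $\{\0,\1\}$.

Formally, a \emph{repeat} is a substring $\seq u\seq u$ with $\seq u$ nonempty, and a sequence with no repeat is \emph{square-free}. A \emph{deduplication}, which we also call a \emph{step}, undoes a duplication:
\[
\seq a\seq u\seq u\seq b\to\seq a\seq u\seq b .
\]
The nonempty square-free binary sequences are $\0,\1,\0\1,\1\0,\0\1\0,\1\0\1$. A step preserves the first symbol, the last symbol, and the set of symbols that occur. Hence each nonempty binary sequence $\seq s$ can be deduplicated to exactly one of these six, its \emph{root}. We write $f(\seq s)$ for the least number of steps that take $\seq s$ to its root, and $f(n)$ for the maximum of $f(\seq s)$ over sequences of length $n$. Every step removes a symbol, so $f(\seq s)<|\seq s|$. A \emph{run} is a maximal substring made of copies of one symbol.

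The two subsections below state the result and compare it with earlier work. Section~\ref{sec:bounds} contains the proof, and Section~\ref{sec:open} lists some remaining questions.

\subsection{Results}

\begin{thm}\label{thm:main}
The limit $\lim_{n\to\infty}f(n)/n$ exists and
\[
\frac1{11}\le\lim_{n\to\infty}\frac{f(n)}n\le\frac25 .
\]
Moreover, $f(\seq s)>n/11$ for all but an exponentially small fraction of the sequences $\seq s$ of length $n$, and $f(n)\le 2n/5+15$ for every $n$.
\end{thm}

Since $1/11>0.09$, this contains the main theorem of Alon, Bruck, Farnoud, and Jain~\cite[Theorem~1]{abfj}, with the constant in the lower bound doubled. The only outside result we use is Fekete's lemma~\cite{fekete}: if $g\ge0$ and $g(n+m)\le g(n)+g(m)$ for all positive integers $n,m$, then $g(n)/n$ converges.

The idea of the upper bound is to shorten every run of $\1$s to length one, after which a short run of $\0$s can be deleted in a single step. We delete just enough of these runs to make the sequence periodic, and a periodic sequence collapses in logarithmically many steps. A run is expensive when its symbol is the one being shortened and cheap otherwise. Averaged over the two choices of symbol, a run of length $r$ costs at most $2r/5$ steps.

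\subsection{Related Work}

The function $f$ was introduced in~\cite{abfj}. The upper bound there comes from two facts found by computer: every sequence of length $32$ can be brought to length at most $12$ in $8$ steps, and $f(n)\le15$ for $n<32$. The same paper gives two weaker bounds that avoid this search. Shortening all runs gives $2n/3+o(n)$, and a theorem of Entringer, Jackson, and Schatz~\cite{ejs} gives $n/2+o(n)$. An argument that only looks for one long repeat at a time cannot do better than this, because there are infinite binary sequences in which every repeat $\seq u\seq u$ has $|\seq u|\le2$~\cite{ejs}. We know of no earlier computer-free proof of the constant $2/5$.

Several ingredients below come from~\cite{abfj}: the subadditivity argument for the limit, the shortening of runs by halving, the use of short series of steps that remove $5/2$ symbols per step, and the plan of proving the lower bound by reordering commuting steps and then counting. The count in~\cite{abfj} records the lengths of the repeats, the initial position, and the signs and sizes of the positive and negative changes in position. We change coordinates so that the positions become monotone, and two sets then suffice. The main new part is the strategy for the upper bound in Lemma~\ref{lem:strategy}.

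Among later papers, Grytczuk and Stankiewicz~\cite{gs} study the square-free sequences reachable by deduplication over larger alphabets. Polyanskii and Vorobyev~\cite{pv} show that the maximum distance has order $n/\log n$ when the copy need not be adjacent to the original.

\section{Bounds on $f(n)$}\label{sec:bounds}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:lower} and~\ref{thm:upper} below. We begin with the lower bound.

\begin{thm}\label{thm:lower}
At most $6\,(7/8)^{n/11}\,2^n$ sequences $\seq s$ of length $n$ satisfy $f(\seq s)\le n/11$.
\end{thm}

\begin{proof}
Let $k=f(\seq s)$. In a series of $k$ steps from $\seq s$ to its root, write step $t$ as
\[
\seq a_t\seq u_t\seq u_t\seq b_t\to\seq a_t\seq u_t\seq b_t ,
\]
and put $h_t=|\seq u_t|$ and $q_t=|\seq b_t|$. Choose the series so that $(q_1,\dots,q_k)$ is lexicographically largest. Then
\begin{equation}\label{eq:order}
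q_{t+1}<q_t+h_t\qquad(1\le t<k).
\end{equation}
Indeed, if this fails, the repeat used in step $t+1$ lies inside $\seq a_t$. The two steps can then be performed in the opposite order, which replaces $q_t$ by the larger number $q_{t+1}+h_t$ and leaves the earlier steps unchanged.

Put $H_t=h_1+\dots+h_t$, with $H_0=0$, and $z_t=q_t-H_{t-1}$. The definition of $H_t$ and \eqref{eq:order} give
\[
0<H_1<\dots<H_k<n,\qquad n>z_1>\dots>z_k>-n .
\]
So the two \emph{sets} $\{H_1,\dots,H_k\}$ and $\{z_1,\dots,z_k\}$ determine all the pairs $(h_t,q_t)$. Together with the root they determine $\seq s$, since step $t$ is undone by doubling the $h_t$ symbols that precede the last $q_t$.

For real $0<K\le N$ we have the standard estimate
\[
\sum_{k\le K}\binom Nk\le\Big(\frac NK\Big)^K\Big(1+\frac KN\Big)^N\le\Big(\frac{eN}K\Big)^K .
\]
Taking $K=n/11$, the number of sequences with $f(\seq s)\le K$ is at most
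\[
6\sum_{k\le K}\binom nk\binom{2n}k\le6\,(11e)^K(22e)^K=6\,(242e^2)^{n/11}.
\]
Finally, $242e^2<1792=\frac78\cdot2^{11}$.
\end{proof}

We now turn to the limit and the upper bound.

\begin{thm}\label{thm:upper}
The ratio $f(n)/n$ converges, and $f(n)\le2n/5+15$ for all $n$.
\end{thm}

All the steps we need are of the following two kinds.

\begin{lem}\label{lem:moves}
Let $\seq w$ be a nonempty sequence.
\begin{enumerate}
\item[(a)] If $j/2\le j'<j$, then $\seq w^j\to\seq w^{j'}$ is one step. Hence $\seq w^j$ can be deduplicated to $\seq w$ in $\clog j$ steps.
\item[(b)] If $b\le a+c$, then $\0^a\seq w\0^b\seq w\0^c\to\0^a\seq w\0^c$ is one step. The same holds with $\1$ in place of $\0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use the repeat $\seq w^{j-j'}\seq w^{j-j'}$. For (b), write $b=i+j$ with $0\le i\le a$ and $0\le j\le c$, and use the repeat $(\0^i\seq w\0^j)(\0^i\seq w\0^j)$.
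\end{proof}

Suppose that the upper bound fails, and let $\seq s$ be a shortest sequence with
\[
f(\seq s)>\tfrac25|\seq s|+15 .
\]
Call a series of $k\ge1$ steps \emph{efficient} if it removes at least $5k/2$ symbols. No efficient series applies to $\seq s$, since its result $\seq s'$ would give $f(\seq s)\le k+\frac25|\seq s'|+15\le\frac25|\seq s|+15$.

A run of length at least $6$ allows one step that removes three symbols, so \emph{all runs of $\seq s$ have length at most $5$}. As $|\seq s|>f(\seq s)>15$, there are at least four runs. The first two and the last two runs will be called \emph{outer}, and the others \emph{inner}. Thus the outer runs are the first and the last run of each symbol.

\begin{claim}\label{clm:structure}
List, in order, the lengths of the inner runs of one symbol of $\seq s$. No two adjacent entries both equal $2$. The entries that are at least $3$ occur singly, or in adjacent pairs consisting of a $3$ and a $4$.
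\end{claim}

\begin{proof}
Let $x,y$ be adjacent entries with $x=y=2$ or with $x,y\ge3$. They belong to five consecutive runs of $\seq s$, of lengths $(a,x,b,y,c)$. By Lemma~\ref{lem:moves}(a), we can shorten the longer of $x,y$ to $\min(x,y)$ in $\epsilon$ steps, where $\epsilon=0$ if $x=y$ and $\epsilon=1$ otherwise. Next we shorten the middle run until its length is at most $a+c$, and apply Lemma~\ref{lem:moves}(b) to obtain $(a,\min(x,y),c)$. These last two operations together take at most $d$ steps, where $d$ is as follows.
\[
\begin{array}{c|ccccc}
b&1&2&3&4&5\\\hline
d\text{ when }a=c=1&1&1&2&2&3\\
d\text{ when }a+c\ge3&1&1&1&2&2
\end{array}
\]
We have removed $b+\max(x,y)$ symbols in at most $d+\epsilon$ steps. This is not efficient, so
\begin{equation}\label{eq:noteff}
5d-2b>2\max(x,y)-5\epsilon .
\end{equation}
The left side equals $5$ for $(a,b,c)=(1,5,1)$, equals $4$ for $(a,b,c)=(1,3,1)$, and is at most $3$ otherwise. The right side equals $4$ for $x=y=2$, equals $3$ for $\{x,y\}=\{3,4\}$, and is at least $5$ otherwise.

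If $x=y=2$, then \eqref{eq:noteff} forces the run lengths $(1,2,5,2,1)$. Since $x$ and $y$ are inner, there is a further run on each side of these five, and Lemma~\ref{lem:moves} gives
\[
(1,2,5,2,1)\to(1,2,3,2,1)\to(1,2,2,2,1)\to(1,2,1)\to(1).
\]
These four steps remove ten symbols, which is efficient, a contradiction.

If $x,y\ge3$, then \eqref{eq:noteff} forces $\{x,y\}=\{3,4\}$, $b\ge3$, and $c=1$. The entry after $y$, if there is one, is therefore smaller than $3$. Otherwise the same conclusion, applied to $y$ and that entry, would give $c\ge3$.
\end{proof}

The next lemma takes $\seq s$ to its root while treating the two symbols differently.

\begin{lem}\label{lem:strategy}
Let $n_r$ be the number of inner runs of $\0$s of length $r$ in $\seq s$. Let $A$ be the sum of $\clog r$ over the lengths $r$ of the four outer runs and of the inner runs of $\1$s. Then
\[
f(\seq s)\le A+\tfrac45n_1+\tfrac35n_2+n_4+n_5+11 .
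\]
The same holds with the two symbols exchanged.
\end{lem}

\begin{proof}
In $A$ steps, shorten the outer runs and all runs of $\1$s to length one. The runs of $\0$s are now separated by single $\1$s, and we work on the list of their lengths. Lemma~\ref{lem:moves}(b), with $\seq w=\1$ and with $\seq w=\1\0^x\1$, gives two one-step operations on this list, valid whenever $b\le a+c$:
\[
\text{\emph{delete}: }(a,b,c)\to(a,c),\qquad
\text{\emph{merge}: }(a,x,b,x,c)\to(a,x,c).
\]
Let $L$ be the list without its first and last entries. Those two entries are never changed, and they serve as $a$ or $c$ at the ends of $L$. In particular, for $b\le2$ the condition $b\le a+c$ holds throughout $L$. We proceed in four stages.

\emph{1) Remove the values $4$ and $5$.} In each of the pairs described in Claim~\ref{clm:structure}, delete the $4$, which is allowed because $4\le3+1$. Shorten every remaining $4$ or $5$ to $3$. This takes $n_4+n_5$ steps. The entries of $L$ now lie in $\{1,2,3\}$, and two adjacent entries can be equal only if both are $1$.

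\emph{2) Make adjacent entries distinct.} Reduce each maximal block of $j$ consecutive $1$s in $L$ to a single $1$, using merges $(1,1,1)\to(1)$ and at most one deletion. This takes $\lfloor j/2\rfloor\le(4j-3)/5$ steps. If there are $p$ blocks, the stage takes at most $(4n_1-3p)/5$ steps, and it leaves $p$ entries equal to $1$ and $n_2$ entries equal to $2$.

\emph{3) Remove the rarer of the values $1$ and $2$.} Let $m=\min(p,n_2)$ and $M=\max(p,n_2)$, and choose a value $b\in\{1,2\}$ that occurs $m$ times. Remove its occurrences one at a time, by a merge if the occurrence has two equal neighbors in $L$, and by a deletion otherwise. Either operation keeps the adjacent entries of $L$ distinct. So after $m$ steps $L$ alternates between two values, one of which occurs at most $M$ times.

\emph{4) Collapse the periodic sequence.} Now $L$ consists of $j\le M$ copies of a pair $(u,v)$, possibly followed by $u$. If $j\ge1$, Lemma~\ref{lem:moves}(a) with $\seq w=\0^u\1\0^v\1$ reduces these copies to one in $\clog j\le M/5+3$ steps. At most three entries remain in $L$, no more than two of them equal to $3$, and at most $5$ steps shorten them all to $1$. The result is an alternating binary sequence with at most five $\0$s, so its length is at most $11$. Lemma~\ref{lem:moves}(a) takes it to its root in at most $3$ steps. The stage uses at most $M/5+11$ steps.

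Since $m\le M$, we have $m+M/5\le\frac35(m+M)=\frac35(p+n_2)$. The four stages therefore take at most
\[
n_4+n_5+\tfrac15(4n_1-3p)+\tfrac35(p+n_2)+11=\tfrac45n_1+\tfrac35n_2+n_4+n_5+11
\]
steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Average the two bounds given by Lemma~\ref{lem:strategy}. An inner run of length $r$ contributes $\clog r$ to one bound and the coefficient of $n_r$ to the other:
\[
\begin{array}{c|ccccc}
r&1&2&3&4&5\\\hline
\clog r&0&1&2&2&3\\
\text{coefficient of }n_r&4/5&3/5&0&1&1\\\hline
\text{average}&2/5&4/5&1&3/2&2
\end{array}
\]
In every column the average is at most $2r/5$. Each of the four outer runs contributes $\clog r\le2r/5+1$. The run lengths sum to $|\seq s|$, so $f(\seq s)\le\frac25|\seq s|+4+11$. This contradicts the choice of $\seq s$ and proves the upper bound.

For the limit, split a sequence of length $n+m$ into parts of lengths $n$ and $m$, and take each part to its root. At most six symbols remain, so $f(n+m)\le f(n)+f(m)+5$. Thus Fekete's lemma applies to $g(n)=f(n)+5$, and $f(n)/n$ converges.
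\end{proof}

Theorem~\ref{thm:lower} shows that $f(n)>n/11$ for all large $n$, so the limit lies between $1/11$ and $2/5$. This completes the proof of Theorem~\ref{thm:main}.

\section{Open Problems}\label{sec:open}

The value of $\lim_n f(n)/n$ remains undetermined, and we have not lowered the upper bound $2/5$. In our argument a run of length $5$ costs three steps in one role and one step in the other, so a smaller constant would require a better treatment of these runs. The lower bound may also have room for improvement, since our count includes many pairs of sets that encode no sequence. Finally, the counting argument gives no explicit family of sequences whose distance to the root is linear in the length. Finding one was posed as a problem in~\cite{abfj}.

\end{document}
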